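\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\odds}{\mathcal O}

\title{Cherry-Picking by Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A responder who may be unable to assess a proposal must reckon with how it was selected. Ali, Mihm, and Siga (2026) show that this interaction has an essentially unique equilibrium, and they characterize it. We give a shorter proof. The responder's behavior affects the proposer through a single discount on the policies that harm her. That discount ranks all policies, and a policy's rank determines how often it is proposed. The value of blind approval is then an explicit integral over single policies, which is monotone in the discount and vanishes at most once. Existence and uniqueness follow together, under slightly weaker assumptions than before.
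\end{abstract}

\section{Introduction}

Boards, regulators, and legislatures routinely rule on a proposal without seeing the alternatives that its sponsor passed over. Sometimes they cannot judge the proposal either. How often should they approve? \citet{AMS}, henceforth AMS, answer this question for a proposer who selects from a random ``basket'' of policies and a responder who understands his proposal with probability $\lambda$. Their central result, Theorem~1 of their paper, is that equilibrium is essentially unique. When $\lambda$ is below a critical value $\overline\lambda$, the uninformed responder randomizes, and her approval rate is proportional to the odds that she is informed.

The delicate part of that result is that only one approval rate can leave the responder indifferent. AMS establish this by studying baskets. They attach a ``temptation ratio'' to each one, and they show that the distribution of this ratio has no gaps by constructing baskets whose ratios fall in any prescribed window.

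We work with one policy at a time. Suppose the proposer discounts by a fraction $\ell$ his payoff from every policy that harms the responder. He then proposes a given policy exactly when it outranks all the other draws, an event whose probability can be written down directly. Raising $\ell$ moves beneficial policies up the ranking and harmful ones down, so it raises the value of blind approval. That value stops rising only once the two kinds of policies are completely sorted, and by then it is positive. Hence at most one discount makes the responder indifferent. Her information alone imposes the discount $\lambda$, and by rejecting when uninformed she can raise it to any higher level. The equilibrium conditions reduce to
\[
\ell=\max\{\lambda,\overline\lambda\}.
\]

Section~\ref{sec:example} carries out the calculation in an example. Section~\ref{sec:model} sets out the game, and Section~\ref{sec:main} states the theorem and outlines the argument. Section~\ref{sec:lit} compares it with earlier work. The complete proof, which invokes no result of AMS, is in the Appendix.

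\section{An Example}\label{sec:example}

Let the basket consist of two independent uniform draws from $[0,1]$. Policy $x$ is worth $x$ to the proposer (he) and $3/5-x$ to the responder (she). A random policy gives her $1/10$ on average, whereas the larger of the two draws gives her $-1/15$.

Suppose that when informed she approves just the policies up to $3/5$, and that when uninformed she approves with probability $\alpha$. A policy below $3/5$ passes with probability $\lambda+(1-\lambda)\alpha$, and one above it with probability $(1-\lambda)\alpha$. Write the ratio of the second probability to the first as $\beta=1-\ell$. The proposer then behaves as if he gave the score $x$ to policies below $3/5$ and the score $\beta x$ to those above.

Let $r_\ell(x)$ be the fraction of policies that score less than $x$. For $0<\beta\le 3/5$,
\[
r_\ell(x)=
\begin{cases}
x, & x\le 3\beta/5,\\
x+x/\beta-3/5, & 3\beta/5<x\le\beta,\\
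x+2/5, & \beta<x<3/5,\\
\beta x+x-3/5, & x>3/5.
\end{cases}
\]
Each draw is proposed when it outscores the other, so the proposal has density $2r_\ell$. Blind approval is therefore worth
\[
\int_0^1\Bigl(\frac35-x\Bigr)\,2r_\ell(x)\,dx=\frac{98\ell^2-33}{375},
\]
which vanishes at $\overline\lambda=\sqrt{33/98}\approx0.58$. Approving for sure induces $\ell=\lambda$, so she is willing to do so if $\lambda\ge\overline\lambda$. Otherwise she rejects often enough to lift $\ell$ to $\overline\lambda$. For $\lambda=1/4$, this requires $\alpha\approx0.24$.

\section{Model}\label{sec:model}

The game and its notation are those of AMS.

\paragraph{Policies and Payoffs:} The policy space $\X$ is a connected subset of a Polish space and carries a Borel probability measure $\phi$ with full support. Nature draws an integer $k\ge1$ from a distribution $\psi$ with finite mean, and then forms a basket $B$ from $k$ independent draws from $\phi$. The law of $B$ is $\mu$.\footnote{The $\sigma$-algebra on baskets is generated by the events $\{B\subseteq D\}$ for Borel $D\subseteq\X$.}

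Enacting $x$ pays $\pi_P(x)\ge0$ to the proposer and $\pi_R(x)$ to the responder, while the status quo pays both zero. The two functions are continuous and $\phi$-integrable, and all of their level sets are $\phi$-null. We call a policy \emph{beneficial} if it lies in $\X^+:=\{\pi_R>0\}$ and \emph{harmful} if it lies in $\X^-:=\{\pi_R<0\}$. Both sets have positive measure, and $\pi_P(\X^+)$ is an interval.\footnote{AMS also require $\pi_P(\X^-)$, $\pi_R(\X^+)$, and $\pi_R(\X^-)$ to be intervals, and their proof uses the first of these requirements. We need none of the three.} We maintain the following throughout.

\begin{assumption}\label{ass:mean}
A single draw has positive expected value for the responder: $\int\pi_R\,d\phi>0$.
\end{assumption}

\paragraph{Timing and Strategies:} Only the proposer sees $B$, and he proposes $x\in B$ with probability $\sigma(x\mid B)$. With probability $\lambda\in(0,1)$, the responder is \emph{informed}: she sees $x$ and accepts with probability $\gamma(x)$. Otherwise she is \emph{uninformed} and accepts with probability $\alpha$. Acceptance enacts the proposal, and rejection leaves the status quo. Strategies are measurable. A profile $(\sigma,\gamma,\alpha)$ is a (Bayes--Nash) \emph{equilibrium} if neither player can raise his or her expected payoff by deviating.

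\section{Scores, Ranks, and Trust}\label{sec:main}

Section~\ref{sec:statement} states the characterization, together with a formula for the critical value. Section~\ref{sec:sketch} outlines its proof.

\subsection{Equilibrium Behavior}\label{sec:statement}

Let $C(B)$, the \emph{cherry-picked} policy, maximize $\pi_P$ on $B$. Let $M(B)$, the \emph{moderate} policy, maximize $\pi_P$ on $B\cap\X^+$, with $M(B):=C(B)$ if that set is empty. The \emph{temptation ratio} is
\[
t(B):=\frac{\pi_P(C(B))}{\pi_P(M(B))}-1.
\]
These objects are well defined outside a null set of baskets, on which any measurable convention will do. We write $\odds_\ell:=\ell/(1-\ell)$ and read $u/0$ as $\infty$ for $u>0$.

For a discount $\ell\in[0,1]$, define the \emph{score} of a policy by
\[
s_\ell(x):=\bigl(1-\ell\,\ind[x\in\X^-]\bigr)\pi_P(x).
\]
Let $G(u):=\phi(\X^+\cap\{\pi_P\le u\})$ and $H(u):=\phi(\X^-\cap\{\pi_P\le u\})$. Outside the null set where $\pi_P$ or $\pi_R$ vanishes, define the \emph{rank} of a policy by
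\begin{equation}\label{eq:rank}
r_\ell(x):=
\begin{cases}
G\bigl(\pi_P(x)\bigr)+H\bigl(\pi_P(x)/(1-\ell)\bigr), & x\in\X^+,\\[2pt]
G\bigl((1-\ell)\pi_P(x)\bigr)+H\bigl(\pi_P(x)\bigr), & x\in\X^-.
\end{cases}
\end{equation}
For $\ell<1$, this is the measure of the policies that score less than $x$. Finally, let
\begin{equation}\label{eq:V}
h(z):=\sum_{k\ge1}k\,\psi(k)\,z^{k-1},
\qquad
V(\ell):=\int\pi_R(x)\,h\bigl(r_\ell(x)\bigr)\,\phi(dx).
\end{equation}
The function $V$ does not depend on $\lambda$.

\begin{theorem}[Ali, Mihm, and Siga]\label{thm:main}
The number $\overline\lambda:=\min\{\ell\in[0,1]:V(\ell)\ge0\}$ exists and is less than one. It is positive if and only if $\E[\pi_R(C(B))]<0$. For each $\lambda\in(0,1)$, the following profile is an equilibrium:
\begin{enumerate}[label=\emph{(\alph*)}]
\item When informed, the responder uses $\gamma^*(x)=\ind[\pi_R(x)\ge0]$.
\item When uninformed, she uses $\alpha_\lambda:=\min\{\odds_\lambda/\odds_{\overline\lambda},1\}$.
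\item The proposer offers $M(B)$ if $t(B)<\odds_\lambda/\alpha_\lambda$, and $C(B)$ if not.
\end{enumerate}
Any equilibrium has $\alpha=\alpha_\lambda$ and agrees with \emph{(a)} and \emph{(c)} at every policy of $\mu$-almost every basket.
\end{theorem}

\subsection{Proof Sketch for Theorem~\ref{thm:main}}\label{sec:sketch}

The responder cares about the proposer's strategy only through the density of his proposal with respect to $\phi$. This density is always positive, which forces (a). Given (a), the proposer maximizes the score $s_\ell$ with
\begin{equation}\label{eq:ell}
\ell=\frac{\lambda}{\lambda+(1-\lambda)\alpha},
\qquad\text{that is,}\qquad
\odds_\ell=\frac{\odds_\lambda}{\alpha}.
\end{equation}
Lemma~\ref{lem:density} shows that $\alpha=0$ would make blind approval strictly profitable, and that for $\alpha>0$ the density is $h(r_\ell)$. Blind approval is then worth $V(\ell)$.

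Lemma~\ref{lem:crossing} reads the shape of $V$ from \eqref{eq:rank}: it is continuous and nondecreasing, is positive at $\ell=1$, and has at most one zero. Equilibrium requires $V(\ell)\ge0$, with equality whenever the responder's rejections push $\ell$ above $\lambda$. The only solution is $\ell=\max\{\lambda,\overline\lambda\}$, and \eqref{eq:ell} converts it into (b) and (c).

\section{Discussion and Related Literature}\label{sec:lit}

The theorem is due to AMS, whose proof is the only earlier one that we know. Its longest step is their Claim~1, on the strict monotonicity of the responder's payoff. They find a payoff for the proposer that can be approached from both regions, with a separate argument to make it positive. They then interpolate between that payoff and the payoffs in a tempting basket to obtain a pair of policies with a prescribed ratio. Last, they enlarge the pair to neighborhoods and assemble from these a set of baskets with positive probability. Formula~\eqref{eq:rank} makes this construction unnecessary. Strict monotonicity comes from the one-dimensional distribution function $G$, and the distribution of the temptation ratio plays no role. Working with the discount $\ell$ also removes the division into cases by the sign of $\E[\pi_R(C(B))]$ and by the position of $\lambda$, along with the separate verification of existence.

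Several ingredients come from AMS. The lower bound in \eqref{eq:positive} below is the one in their Lemma~1, and our derivation restates theirs in terms of densities. Lemma~\ref{lem:density}(a) rests on their observation that the whole basket may fall inside any set of positive measure. They too use connectedness to rule out a gap. The score $s_\lambda$ is the adjusted payoff that appears in their analysis of proposer commitment; we let its parameter vary so that it also absorbs the uninformed responder's rejections.

The calculation of the density is standard. \citet{AV} use the probability generating function of the number of projects, whose derivative is our $h$, to describe an agent's choice from a permitted set. Summarizing a selection rule by each type's probability of being chosen is the reduced-form approach to auctions; see \citet{Border}. Our contribution is to apply this calculation to the family of scores $s_\ell$, which reduces the equilibrium problem to the sign of the integral in \eqref{eq:V}.

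\appendix
\section{Appendix}

\subsection{Preliminaries}

Because level sets are null, $G$ and $H$ are continuous on $[0,\infty]$. For the same reason, given $\ell<1$, the draws in a basket almost surely have nonzero payoffs and distinct scores $s_\ell$. Because $\psi$ has finite mean, $h$ is continuous on $[0,1]$. It is positive on $(0,1]$, and it is either constant or strictly increasing.

Put $p:=\phi(\X^-)=H(\infty)$. Call a bounded measurable function $w$ \emph{favorable} if $w\ge h(p)$ a.e.\ on $\X^+$ and $w\le h(p)$ a.e.\ on $\X^-$. Such a function satisfies $\pi_Rw\ge\pi_Rh(p)$ a.e., so Assumption~\ref{ass:mean} gives
\begin{equation}\label{eq:positive}
\int\pi_R\,w\,d\phi\ \ge\ h(p)\int\pi_R\,d\phi\ >\ 0.
\end{equation}

By symmetry among the draws $X_1,\dots,X_k$, the proposal made under a strategy $\sigma$ has the density
\[
w_\sigma(x):=\sum_{k\ge1}k\,\psi(k)\,\E\bigl[\sigma(x\mid\{x,X_2,\dots,X_k\})\bigr]\le h(1)
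\]
with respect to $\phi$. We say that $\sigma$ \emph{maximizes} $s_\ell$ if, in almost every basket, it selects only policies with the highest score.

\subsection{Proof of Theorem~\ref{thm:main}}

The first lemma describes the density of the proposal.

\begin{lemma}\label{lem:density}
For any strategy $\sigma$:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $w_\sigma>0$ a.e.
\item If $\sigma$ maximizes $s_\ell$ and $\ell<1$, then $w_\sigma=h(r_\ell)$ a.e.
\item If $\sigma$ maximizes $s_1$, then $w_\sigma$ is favorable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The proposal lies in $Z:=\{w_\sigma=0\}$ with probability zero, yet it lies there whenever $B\subseteq Z$. Thus $\sum_k\psi(k)\phi(Z)^k=0$, and so $\phi(Z)=0$.

(b) A draw $x$ is selected exactly when the other $k-1$ draws score less, which has probability $r_\ell(x)^{k-1}$.

(c) Harmful policies score zero, and almost all beneficial ones score more. So a beneficial draw is selected \emph{if} the other $k-1$ draws are all harmful, and a harmful draw is selected \emph{only if} they are. That event has probability $p^{k-1}$.
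\end{proof}

The second lemma concerns only the integral in \eqref{eq:V}.

\begin{lemma}\label{lem:crossing}
The function $V$ is continuous and nondecreasing on $[0,1]$, satisfies $V(1)>0$, and has at most one zero.
\end{lemma}

\begin{proof}
By \eqref{eq:rank}, $r_\ell(x)$ is continuous in $\ell$, nondecreasing if $x\in\X^+$, and nonincreasing if $x\in\X^-$. Hence the integrand $\pi_Rh(r_\ell)$ is continuous and nondecreasing in $\ell$. It is dominated by $h(1)|\pi_R|$, so $V$ inherits both properties. Since $r_1\ge p$ on $\X^+$ and $r_1\le p$ on $\X^-$, the function $h(r_1)$ is favorable, and \eqref{eq:positive} gives $V(1)>0$.

Suppose that $V$ has two zeros. It vanishes between them, so $V(\ell)=V(\ell')=0$ for some $0<\ell<\ell'<1$. As $V$ is not constant, $h$ is strictly increasing. Monotonicity of the integrand then forces $r_\ell=r_{\ell'}$ a.e.

Put $\beta:=1-\ell$, and let $a<b\le\infty$ be the endpoints of the interval $\pi_P(\X^+)$. Since $\X^+$ is open and $\phi$ has full support, $G$ is strictly increasing on $(a,b)$. By \eqref{eq:rank}, a harmful policy with $\beta\pi_P\in(a,b)$ therefore has $r_{\ell'}<r_\ell$, so such policies form a null set.

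Moreover, no policy has $\beta\pi_P\ge b$. If one did, then $b<\infty$ and $\beta\pi_P\le\beta b<b$ on $\X^+$. By connectedness, the open set $\{\max\{a,\beta b\}<\beta\pi_P<b\}$ would be nonempty. But it contains no beneficial policy and almost no harmful one, contrary to full support.

Thus $\beta\pi_P\le a$ a.e.\ on $\X^-$, while $\pi_P\ge a$ on $\X^+$. It follows that $G(\beta\pi_P)=0$ a.e.\ on $\X^-$ and $H(\pi_P/\beta)=p$ on $\X^+$. By \eqref{eq:rank}, $r_\ell=r_1$ a.e., and so $V(\ell)=V(1)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:crossing}, $\overline\lambda$ exists and is less than one, and for every $\ell\in(0,1]$,
\begin{equation}\label{eq:sign}
\operatorname{sign}V(\ell)=\operatorname{sign}(\ell-\overline\lambda).
\end{equation}
Also, $\overline\lambda>0$ if and only if $V(0)<0$, and $V(0)=\E[\pi_R(C(B))]$ by Lemma~\ref{lem:density}(b).

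The responder's payoff from a profile $(\sigma,\gamma,\alpha)$ is $\int[\lambda\gamma+(1-\lambda)\alpha]\,\pi_Rw_\sigma\,d\phi$. By Lemma~\ref{lem:density}(a), $\gamma$ is optimal if and only if $\gamma=\gamma^*$ a.e. In that case the two agree throughout almost every basket, and proposing $x$ yields the proposer $[\lambda+(1-\lambda)\alpha]\,s_\ell(x)$, with $\ell\in[\lambda,1]$ given by \eqref{eq:ell}. So the profile is an equilibrium if and only if
\[
\gamma=\gamma^*\text{ a.e.},\qquad
\sigma\text{ maximizes }s_\ell,\qquad
\alpha\in\operatorname*{arg\,max}_{\alpha'\in[0,1]}\ \alpha'\!\int\pi_Rw_\sigma\,d\phi.
\]
Assume the first two conditions. If $\alpha=0$, then $\ell=1$, and the third fails by Lemma~\ref{lem:density}(c) and \eqref{eq:positive}. If $\alpha>0$, the integral equals $V(\ell)$ by Lemma~\ref{lem:density}(b). The third condition then says that $V(\ell)\ge0$, with equality if $\alpha<1$. By \eqref{eq:ell} and \eqref{eq:sign}, this says that $\ell\ge\overline\lambda$, with equality if $\ell>\lambda$. The third condition is therefore equivalent to $\ell=\max\{\lambda,\overline\lambda\}$, that is, to $\alpha=\odds_\lambda/\odds_{\max\{\lambda,\overline\lambda\}}=\alpha_\lambda$.

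It remains to identify the policy with the highest score at this $\ell<1$, which is almost surely unique. If $C(B)=M(B)$, it is that policy. Otherwise $M(B)$ has the highest score among beneficial policies and $C(B)$ among harmful ones. Then $M(B)$ wins exactly when $\pi_P(M(B))>(1-\ell)\pi_P(C(B))$, that is, when $t(B)<\odds_\ell=\odds_\lambda/\alpha_\lambda$. Hence the equilibria are precisely the profiles that satisfy (a)--(c) up to null sets.
\end{proof}

\end{document}
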